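\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{df}[theorem]{Definition}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ld}{\ldots}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ca}{\mathcal{O}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\D}{\partial}
\newcommand{\Wm}{W(m;\ul{1})}
\newcommand{\Sm}{S(m;\ul{1})}
\newcommand{\Hm}{H(m;\ul{1})}
\newcommand{\oS}{\omega_S}
\newcommand{\oH}{\omega_H}
\newcommand{\AAut}{\mathbf{Aut}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\id}{id}

\begin{document}

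\title[Gradings on Witt and special algebras]{A short proof of the classification of gradings on restricted Witt and special Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahturin and Kochetov classified the gradings by an abelian group on the simple restricted Lie algebras of types $\Wm$ and $\Sm$ ($m\ge 2$). We give a short proof of their result, including the description of the automorphism group schemes in types $W$, $S$ and $H$. The tools are Taylor's formula and an open orbit argument. We work over an algebraically closed field of characteristic $p>3$; for Witt algebras we also allow $p=3$, $m\ge2$ and $p=2$, $m\ge3$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix an algebraically closed field $\FF$ of characteristic $p>0$ and an abelian group $G$ with identity element $e$.

\begin{df}
An $\FF$-algebra $U$ is {\em $G$-graded} if it is written as a direct sum of subspaces $U_g$, $g\in G$, with $U_gU_h\subset U_{gh}$. Two $G$-gradings on $U$ are {\em isomorphic} if some automorphism of $U$ carries each component of the first onto the component of the second that has the same degree.
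\end{df}

Bahturin and Kochetov \cite{BK} found all $G$-gradings, up to isomorphism, on the simple restricted Witt and special Lie algebras; see also \cite[Chapter 7]{EK}. Their theorem extends the description of maximal tori due to Demushkin \cite{Dem}. The purpose of this paper is to give a simpler proof under the same hypotheses. The statements are Theorems \ref{class_W} and \ref{class_S}, with Corollary \ref{fine} on fine gradings.

As in \cite{BK}, the problem is moved from the Lie algebra $L$ to the truncated polynomial algebra $\ca$, whose gradings are easy to list. There are two difficulties on this route, and we treat both differently.

The first is to determine the automorphism group scheme of $L$, which is not smooth. For Witt algebras, \cite{BK} quotes Waterhouse \cite{Wh1,Wh2} and Skryabin \cite{Sk1,Sk2}. For special and Hamiltonian algebras, it extends the method of \cite{AS,Wh1}: the structure theory of cocommutative Hopf algebras reduces the question to the nonexistence of certain sequences of divided powers, and these are excluded by a long calculation for each type. We use one argument for all three types (Theorem \ref{schemes}), with no distribution algebras. Given an automorphism of $L\otimes R$, where $R$ is a commutative algebra, an explicit change of variables makes it fix the partial derivatives. On elements of small degree it then acts as a substitution $x_i\mapsto x_i+a_i$, and a single commutator gives $a_i^p=0$.

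The second difficulty is that, for special algebras, changes of variables have to respect the volume form. In \cite{BK} they are constructed by successive approximation, following Kuznetsov and Yakovlev \cite{KY}. We observe instead that any two of the orbits in question contain dense open subsets of the same vector space, so they meet (Lemma \ref{volume}).

Apart from the definitions and standard spanning sets, we quote only two facts about Cartan type Lie algebras: the classical descriptions of their automorphisms and derivations over an algebraically closed field. These are also the starting point of \cite{BK}. For Witt algebras we prove what is needed, so that characteristics $2$ and $3$ are covered as well.

Section \ref{section_definitions} sets up the notation and these two facts. Group schemes are the subject of Section \ref{section_schemes}, and the gradings are classified in Section \ref{section_gradings}.

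\section{Cartan type Lie algebras}\label{section_definitions}

Our notation agrees with \cite[Section 4.2]{St}. Let $\ca=\FF[x_1,\ld,x_m]/(x_1^p,\ld,x_m^p)$, with maximal ideal $\M$. The {\em Witt algebra} $W=\Wm=\Der(\ca)$ has the basis $x^\alpha\D_i$, where $\alpha\in\{0,\ld,p-1\}^m$ and $1\le i\le m$. Giving $x^\alpha\D_i$ the degree $\alpha_1+\cdots+\alpha_m-1$, we get the canonical grading $W=\bigoplus_{k\ge-1}W_k$. Until Section \ref{section_gradings}, degrees refer to this grading. We put $W_{(0)}=\M W$ and call the elements of $W_{-1}$ {\em constant}.

Let $\Omega^k$ be the $\ca$-module of differential $k$-forms. Automorphisms of $\ca$ act on it by substitution, and $W$ acts by Lie derivatives. An automorphism $\mu$ commutes with $d$ and satisfies $\mu(X\theta)=\Ad(\mu)(X)(\mu\theta)$ for $X\in W$ and $\theta\in\Omega^k$, where $\Ad(\mu)(X)=\mu X\mu^{-1}$. The {\em special algebra} $\Sm$ and the {\em Hamiltonian algebra} $\Hm$ are the annihilators in $W$ of
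\[
\oS=dx_1\wedge\cdots\wedge dx_m\quad\mbox{and}\quad\oH=\sum_{i=1}^r dx_i\wedge dx_{i+r}\quad(m=2r).
\]

\begin{df}\label{cases}
Throughout the paper, $(L,\omega)$ is one of the following pairs, where superscripts denote derived algebras:
\begin{enumerate}
\item[(W)] $L=\Wm$ and $\omega=1\in\Omega^0$, with $(p,m)\ne(2,1),(2,2),(3,1)$;
\item[(S)] $L=\Sm^{(1)}$ and $\omega=\oS$, with $m\ge3$ and $p>3$;
\item[(H)] $L=\Hm^{(2)}$ and $\omega=\oH$, with $m=2r$ and $p>3$.
\end{enumerate}
The simple special algebra in two variables is case (H) with $r=1$, where $\oH=\oS$.
\end{df}

In each case $L$ is a graded subalgebra of $W$ with $L_{-1}=W_{-1}$, and $L_0$ is $\mathfrak{gl}_m$, $\mathfrak{sl}_m$ or $\mathfrak{sp}_m$, respectively. In cases (S) and (H), the standard spanning set of $L$ includes, up to scalars, the elements
\begin{equation}\label{Yk}
Y_k=x_i^k\D_i-kx_i^{k-1}x_j\D_j\qquad(0<k<p),
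\end{equation}
where $i$ is arbitrary, $j\ne i$ in case (S), and $j=i\pm r$ in case (H). We will use three elementary observations.
\begin{enumerate}
\item[(a)] A derivation or a form annihilated by all $\D_i$ has constant coefficients.
\item[(b)] The centralizer of $L$ in $W$ is zero. Indeed, it lies in $W_{-1}$ by (a), and $L_0$ has no nonzero invariants there.
\item[(c)] If $\omega\in\Omega^k$, then any $k$-form with constant coefficients annihilated by $L_0$ is a multiple of $\omega$. This is trivial in cases (W) and (S), and is Schur's Lemma in case (H).
\end{enumerate}

\begin{prop}\label{classical}
Let $L$ be as in Definition \ref{cases}.
\begin{enumerate}
\item[1)] Every automorphism of $L$ preserves $L\cap W_{(0)}$.
\item[2)] Every derivation of $L$ of degree $-1$ is $\ad D$ for some $D\in L_{-1}$. There are no nonzero derivations of degree less than $-1$.
\end{enumerate}
\end{prop}

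\begin{proof}
For $p>3$, every automorphism of $L$ is the restriction of $\Ad(\mu)$ for some $\mu\in\Aut(\ca)$ \cite[Theorem 7.3.2]{St}, and every derivation of $L$ is the restriction of $\ad D$ for some $D\in W$ \cite[Theorem 7.1.2]{St}. Since $\mu(\M)=\M$, both claims follow. The rest of the proof is needed only for $p\le3$, although it treats $L=W$ in any characteristic.

1) We pass to associated graded spaces, as is usual for such statements (cf. \cite[Theorem 4.2.6]{St}). The subalgebra $W_{(0)}$ has codimension $m$ and has an ideal of dimension $m$, the top component of $W$. Suppose an automorphism maps it to $M\ne W_{(0)}$, and let $N$ be the span of the lowest homogeneous terms of the elements of $M$. Then $N$ is a graded subalgebra of codimension $m$ with an ideal $I$ of dimension $m$, and $N_{-1}\ne0$. After a linear change of variables, $N_{-1}$ is spanned by $\D_1,\ld,\D_n$, where $n\ge1$.

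Let $n<m$. Then $N$ contains no nonzero element $\sum_{j>n}f_j(x_1,\ld,x_n)\D_j$, since repeated differentiation would produce a constant element of $N$ outside $N_{-1}$. Hence
\[
m\ge p^n(m-n)\ge(n+1)(m-n)=m+n(m-n-1).
\]
This forces $p^n=n+1$ and $m=n+1$, which is the excluded case $(p,m)=(2,2)$.

Let $n=m$. Differentiating, we find a nonzero constant $D\in I$. Since $[D,N]\subset I$, the rank of $\ad D$ is at most $2m$. But this rank is $m(p^m-p^{m-1})$, so $(p,m)$ is again one of the excluded pairs.

2) A derivation $\delta$ of negative degree kills $W_{-1}$, and $\delta(x_i\D_i)=\sum_jc_{ij}\D_j$ with $c_{ij}\in\FF$. Applying $\delta$ to $[x_i\D_i,x_j\D_j]=0$ gives $c_{ij}=0$ for $i\ne j$. Subtracting $\ad(\sum_ic_{ii}\D_i)$, we may assume that $\delta$ kills all $\D_i$ and $x_i\D_i$, and we must show that $\delta=0$. Otherwise, take $Y=x^\alpha\D_i$ of least degree with $\delta(Y)\ne0$. Then $\delta(Y)$ is constant by (a), and has the same eigenvalue as $Y$ for each $\ad(x_k\D_k)$. As $\alpha\ne0$, this forces $Y=x_ix_j^{p-1}\D_i$ and $\delta(Y)=c\D_j$ for some $j\ne i$ and $c\neq0$. The element $X=x_j\D_i$ commutes with $Y$ and has smaller degree, so $0=[X,\delta(Y)]=-c\D_i$, a contradiction.
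\end{proof}

\section{Automorphism group schemes}\label{section_schemes}

Let $R$ be a commutative unital $\FF$-algebra, and write $U_R=U\otimes R$. For a finite-dimensional algebra $U$, the group scheme $\AAut(U)$ is the functor $R\mapsto\Aut_R(U_R)$. Let $\AAut_\omega(\ca)$ be the subgroupscheme of $\AAut(\ca)$ defined by the condition $\mu(\omega)\in R^\times\omega$, and let $\Aut_\omega(\ca)$ be its group of $\FF$-points. In case (W) the condition is empty. If $\mu$ satisfies it, then $\Ad(\mu)$ preserves the annihilator of $\omega$ in $W_R$ and its derived algebras, so it preserves $L_R$.

Observations (a)--(c) and part 2) of Proposition \ref{classical} describe the solutions of linear systems with coefficients in $\FF$. They therefore remain true over $R$.

\begin{theorem}[\cite{Wh1,Wh2,Sk1,Sk2,BK}]\label{schemes}
In each case of Definition \ref{cases}, $\Ad$ identifies the group scheme $\AAut_\omega(\ca)$ with $\AAut(L)$.
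\end{theorem}

\begin{proof}
Suppose $\mu\in\Aut_R(\ca_R)$ commutes with all elements of $L$. Then $\mu(x_i)-x_i$ is killed by every $\D_j$, so it lies in $R$. For $X\in L_0$ we get $\mu(Xx_i)=X\mu(x_i)=Xx_i$. The elements $Xx_i$ span the linear forms, so $\mu=\id$. Thus $\Ad$ is injective.

Now let $\varphi\in\Aut_R(L_R)$. We find a preimage of $\varphi$ in three steps.

\medskip

{\bf Step 1}: There is $\mu\in\Aut_R(\ca_R)$ such that the homomorphism $\psi=\Ad(\mu)\circ\varphi:L_R\to W_R$ fixes $\D_1,\ld,\D_m$.

The derivations $D_i=\varphi(\D_i)$ commute. Since $(\ad\D_i)^p=0$, the derivation $D_i^p$ centralizes $L_R$, so $D_i^p=0$ by (b). Write $f(0)\in R$ for the constant term of $f\in\ca_R$. The matrix $J=\big((D_ix_j)(0)\big)$ is invertible: by part 1) of Proposition \ref{classical}, applied over the algebraic closures of the residue fields of $R$, its determinant lies in no maximal ideal.

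Define $\mu$ by Taylor expansion along the $D_i$:
\[
\mu(f)=\sum_{\alpha\in\{0,\ld,p-1\}^m}(D_1^{\alpha_1}\cdots D_m^{\alpha_m}f)(0)\,\frac{x^\alpha}{\alpha_1!\cdots\alpha_m!}.
\]
This is an $R$-algebra homomorphism, by the Leibniz rule and the relations $x_i^p=0$. It preserves the nilpotent ideal $\M_R$ and acts on $\M_R/\M_R^2$ by $J$. Hence it is surjective, and therefore bijective. Finally, $D_i^p=0$ gives $\mu D_i=\D_i\mu$, as required.

\medskip

{\bf Step 2}: We have $\mu(\omega)\in R^\times\omega$, and $\psi$ is an automorphism of $L_R$ of the form
\begin{equation}\label{triangular}
\psi=\psi_0+\psi_1+\psi_2+\cdots,\quad\mbox{where }\psi_0=\id\mbox{ and }\psi_k\mbox{ has degree }-k.
\end{equation}

We show by induction on $n$ that, for $X\in L_n$, all terms of $\psi(X)-X$ have degree less than $n$. The case $n=-1$ is Step 1. For $n\ge0$, the equality
\[
[\D_i,\psi(X)-X]=\psi([\D_i,X])-[\D_i,X]
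\]
and the induction hypothesis show that the terms of degree at least $n$ commute with all $\D_i$. They vanish by (a).

The form $\mu(\omega)$ is annihilated by $\Ad(\mu)(L_R)=\psi(L_R)$. This space contains the $\D_i$. It also contains $L_0$, since $\psi(X)-X$ is constant for $X\in L_0$. By (a) and (c), $\mu(\omega)=c\,\omega$ with $c\in R$, and $c$ is a unit because $\omega=c\,\mu^{-1}(\omega)$. Consequently, $\psi(L_R)=L_R$.

\medskip

{\bf Step 3}: The automorphism $\psi$ is induced by a translation.

Comparing degrees in $\psi([X,Y])=[\psi(X),\psi(Y)]$, we obtain
\begin{equation}\label{leibniz}
\psi_k([X,Y])=\sum_{j=0}^k[\psi_j(X),\psi_{k-j}(Y)].
\end{equation}
We apply part 2) of Proposition \ref{classical}. First, $\psi_1$ is a derivation, so $\psi_1=\ad D$ where $D=\sum_ia_i\D_i$, $a_i\in R$. Next, let $k\ge2$. Given $\psi_0,\ld,\psi_{k-1}$, two solutions $\psi_k$ of (\ref{leibniz}) differ by a derivation of degree $-k$, so they coincide. Thus {\em an automorphism of the form (\ref{triangular}) is determined by $\psi_1$}. For the same reason, $\psi_k=\frac1{k!}(\ad D)^k$ for $k<p$, since these operators satisfy (\ref{leibniz}). The $\psi_k$ with $k\ge p$ vanish on elements of degree at most $p-2$, so Taylor's formula gives
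\begin{equation}\label{shift}
\psi(X)=X(x+a)\quad\mbox{for }X\in L_n,\ n\le p-2.
\end{equation}
Here the coefficients of $X$ are read as polynomials of total degree less than $p$, and each $x_i$ is replaced by $x_i+a_i$.

We claim that $a_i^p=0$ for every $i$. For odd $p$, consider the following commutator $[X,Y]$ of derivations of the {\em polynomial} ring $R[x_1,\ld,x_m]$, with $j\ne i$ and $Y_k$ as in (\ref{Yk}):
\begin{align*}
[x_i^2\D_i,\,x_i^{p-1}\D_i]&=-3x_i^p\D_i&&\mbox{in case (W), }p>3;\\
[x_i^2\D_i,\,x_i^{2}\D_j]&=2x_i^p\D_j&&\mbox{in case (W), }p=3;\\
[Y_2,\,Y_{p-1}]&=-3x_i^p\D_i&&\mbox{in cases (S) and (H)}.
\end{align*}
Each line reads $[X,Y]=\lambda x_i^p\D_\ell$ with $\lambda\in\FF^\times$. Translation is an automorphism of the polynomial ring, so
\[
[X(x+a),Y(x+a)]=\lambda(x_i^p+a_i^p)\D_\ell.
\]
Now reduce modulo $x_1^p,\ld,x_m^p$. Then $X$ and $Y$ become commuting elements of $L$ of degrees $1$ and $p-2$, and (\ref{shift}) yields $0=[\psi(X),\psi(Y)]=\lambda a_i^p\D_\ell$.

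For $p=2$, take distinct $i,j,\ell$ and the commuting elements $X=x_i\D_j$ and $Y=x_ix_j\D_\ell$. Equation (\ref{leibniz}) with $k=2$ reads $0=[X,\psi_2(Y)]+a_i^2\D_\ell$. The first summand lies in $R\D_j$, because $\psi_2(Y)$ is constant. The claim is proved.

It follows that $\tau:x_i\mapsto x_i+a_i$ is an automorphism of $\ca_R$. It fixes $\omega$, and $\Ad(\tau)$ has the form (\ref{triangular}), with $\ad D$ as its term of degree $-1$. Hence $\psi=\Ad(\tau)$ and $\varphi=\Ad(\mu^{-1}\tau)$.
\end{proof}

\begin{remark}
The map in Step 1 is the Taylor homomorphism familiar from realization theorems for transitive Lie algebras; see e.g. \cite{Bl}. The relation $a_i^p=0$ reflects Gerstenhaber's obstruction \cite{Ge} to integrating the derivation $\ad\D_i$, whose class appears in Viviani's computation of $H^2(L,L)$ \cite{Vi}. The pair $Y_2$, $Y_{p-1}$, written in the variables $1+x_i$, occurs in the last step of the calculations of \cite{BK}. Those calculations have to control the $p$-th divided power on this pair. Its counterpart here is $\psi_p$, which vanishes on the pair for reasons of degree.
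\end{remark}

\section{Group gradings}\label{section_gradings}

From now on, degrees are elements of $G$. A $G$-grading on $\ca$ induces gradings on $W$ and on all $\Omega^k$, and $d$ preserves degrees. We call the grading {\em admissible} if $\omega$ is homogeneous. In that event $L$ is a graded subalgebra of $W$. In case (W), every grading is admissible.

\begin{corollary}\label{transfer}
Each $G$-grading on $L$ is induced by a unique admissible $G$-grading on $\ca$. Two gradings on $L$ are isomorphic if and only if the corresponding gradings on $\ca$ lie in the same $\Aut_\omega(\ca)$-orbit.
\end{corollary}

\begin{proof}
Let $G^D$ be the group scheme represented by $\FF G$. A $G$-grading on a finite-dimensional algebra $U$ is the same as a morphism $G^D\to\AAut(U)$. Isomorphism of gradings corresponds to conjugation by $\Aut(U)$, and graded subspaces are the $G^D$-invariant ones (see \cite[Chapter 1]{EK}). In particular, admissible gradings correspond to morphisms $G^D\to\AAut_\omega(\ca)$. Now apply Theorem \ref{schemes}.
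\end{proof}

The gradings on $\ca$ itself are found as in \cite{BK}; we include the short argument. Given a $G$-grading on $\ca$, let $P$ be the group of degrees of homogeneous units. The $p$-th power of a unit is a nonzero scalar, so $P$ is a finite elementary $p$-group.

\begin{df}\label{standard}
Let $b_1,\ld,b_s$ be a basis of an elementary $p$-subgroup $P\subset G$, where $0\le s\le m$, and let $\gamma=(g_1,\ld,g_t)\in G^t$, where $t=m-s$. The {\em standard grading} $\Gamma_\ca(G,P,\gamma)$ assigns the degrees $b_1,\ld,b_s,g_1,\ld,g_t$ to $1+x_1,\ld,1+x_s,x_{s+1},\ld,x_m$. It induces a grading $\Gamma_W(G,P,\gamma)$ on $W$. We write $\gamma\sim\wt\gamma$ if the lists of cosets $g_1P,\ld,g_tP$ and $\wt g_1P,\ld,\wt g_tP$ agree up to order.
\end{df}

The next theorem shows, in particular, that the choice of basis in $P$ does not affect the isomorphism class.

\begin{theorem}[\cite{BK}]\label{class_W}
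The gradings $\Gamma_\ca(G,P,\gamma)$ represent all isomorphism classes of $G$-gradings on $\ca$. The data $(P,\gamma)$ and $(\wt P,\wt\gamma)$ give the same class if and only if $P=\wt P$ and $\gamma\sim\wt\gamma$. If $(p,m)\ne(2,1),(2,2),(3,1)$, then the same statements hold for the gradings $\Gamma_W(G,P,\gamma)$ on $\Wm$.
\end{theorem}

\begin{proof}
By Corollary \ref{transfer}, it is enough to treat $\ca$. Given a grading, choose homogeneous elements $u_1,\ld,u_m$ that form a basis of $\ca$ modulo $\FF1+\M^2$, with as few units among them as possible. Reorder and rescale so that $u_1,\ld,u_s\in1+\M$ and $u_{s+1},\ld,u_m\in\M$. Note that
\begin{equation}\label{log}
u_1^{\ell_1}\cdots u_s^{\ell_s}\equiv\ell_1u_1+\cdots+\ell_su_s\pmod{\FF1+\M^2}.
\end{equation}
The monomials $u^\alpha$ form a homogeneous basis of $\ca$, so the degrees of $u_1,\ld,u_s$ generate $P$. These degrees are independent. Indeed, if $u_s$, say, had the same degree as a monomial $w$ in $u_1,\ld,u_{s-1}$, then by (\ref{log}) we could replace $u_s$ with the nonunit $u_s-w$. Therefore the automorphism taking $1+x_1,\ld,1+x_s,x_{s+1},\ld,x_m$ to $u_1,\ld,u_m$ carries a standard grading to the given one.

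By (\ref{log}), we may replace $u_1,\ld,u_s$ with the monomials in them whose degrees form any prescribed basis of $P$. We may also permute $u_{s+1},\ld,u_m$ and multiply them by monomials in $u_1,\ld,u_s$. So the stated conditions are sufficient.

Conversely, $P$ was defined intrinsically. The ideal $\M$ is graded for the coarser $G/P$-grading, and the degrees occurring in $\M/\M^2$ are $g_1P,\ld,g_tP$ together with $s$ copies of $P$. Hence the class of $\gamma$ is an invariant too.
\end{proof}

For special algebras we need one more ingredient. A {\em volume form} is a form $f\oS$, where $f$ is a unit of $\ca$. The following lemma is an analogue of Moser's theorem \cite{Mo}, proved by the open orbit principle (cf. \cite[Lemma 3.1]{Ma}).

\begin{lemma}\label{volume}
Fix a $G$-grading on $\ca$. If $\theta$ and $\theta'$ are exact volume forms, homogeneous of the same degree $g$, then some automorphism of the graded algebra $\ca$ maps $\theta$ to a scalar multiple of $\theta'$.
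\end{lemma}

\begin{proof}
Take $u_1,\ld,u_m$ as in the previous proof. If $s=m$, then the homogeneous components of $\Omega^m$ have dimension at most $1$, and there is nothing to prove. Assume $s<m$, so that $u_m\in\M$. Put $du=du_1\wedge\cdots\wedge du_m$, and let $\eta_i$ be the product of the $du_j$, $j\ne i$, with the sign for which $du_i\wedge\eta_i=du$. Consider the vector spaces
\[
A=\Omega^{m-1}_g\cap\M\Omega^{m-1}\quad\mbox{and}\quad B=d(\Omega^{m-1}_g).
\]
Thus $B$ consists of all exact $m$-forms of degree $g$.

We have $d(A)=B$. Indeed, $\Omega^{m-1}_g$ is spanned by forms $u^\alpha\eta_i$. If such a form is not in $A$, then $u^\alpha$ does not involve $u_m$. Its differential is then $h\,du$, where $h=\D u^\alpha/\D u_i$ does not involve $u_m$ either, and $h\,du=d(hu_m\eta_m)\in d(A)$.

Write $\theta=f\,du$, where $f$ is a homogeneous unit. Each $\xi\in A$ is uniquely of the form $\sum_ifv_i\eta_i$, where $v_i\in\M$ lies in the same homogeneous component as $u_i$. Since $v_i^p=0$, the substitution $u_i\mapsto u_i+v_i$ is an endomorphism $\nu_\xi$ of the graded algebra $\ca$. It is invertible for all $\xi$ in a Zariski neighbourhood of $0$. We have $\nu_\xi(\theta)\in B$ and
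\begin{align*}
\nu_\xi(\theta)&=f(u+v)\det\Big(\delta_{ij}+\frac{\D v_i}{\D u_j}\Big)du\\
&=\theta+\sum_i\frac{\D(fv_i)}{\D u_i}\,du+\cdots=\theta+d\xi+\cdots,
\end{align*}
where the dots stand for terms of order at least $2$ in $\xi$. So the polynomial map $A\to B$, $\xi\mapsto\nu_\xi(\theta)$, has surjective differential at $0$, and is therefore dominant. By Chevalley's theorem, the orbit of $\theta$ under the automorphisms of the graded algebra contains a nonempty open subset of $B$. The same holds for $\theta'$, so the two orbits meet.
\end{proof}

\begin{df}\label{standard_S}
Let $P$ and $\gamma$ be as in Definition \ref{standard}. Let $g_0\in G$ be such that $g_0=b_1\cdots b_sg_1\cdots g_t$ for some basis $b_1,\ld,b_s$ of $P$. Equivalently, $g_0(g_1\cdots g_t)^{-1}$ lies in $P\setminus\{e\}$ if $s>0$, and equals $e$ if $s=0$. In the standard grading defined by such a basis, $\oS$ is homogeneous of degree $g_0$. The induced grading on the simple special algebra is denoted by $\Gamma_S(G,P,\gamma,g_0)$.
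\end{df}

\begin{theorem}[\cite{BK}]\label{class_S}
Let $p>3$, and let $L$ be $\Sm^{(1)}$ with $m\ge3$ or $S(2;\ul1)^{(2)}$. The gradings $\Gamma_S(G,P,\gamma,g_0)$ represent all isomorphism classes of $G$-gradings on $L$. Whichever bases are chosen in Definition \ref{standard_S}, the data $(P,\gamma,g_0)$ and $(\wt P,\wt\gamma,\wt g_0)$ give the same class if and only if $P=\wt P$, $\gamma\sim\wt\gamma$ and $g_0=\wt g_0$.
\end{theorem}

\begin{proof}
Here $\omega=\oS$. By Corollary \ref{transfer}, we have to classify the admissible gradings on $\ca$ under $\Aut_\omega(\ca)$. The group $P$, the class of $\gamma$ and the degree $g_0$ of $\oS$ are invariants of this action.

Suppose that two admissible gradings $\Gamma$ and $\wt\Gamma$ have the same invariants. By Theorem \ref{class_W}, some $\mu\in\Aut(\ca)$ carries $\Gamma$ to $\wt\Gamma$. The volume form $\oS=d(x_1\,dx_2\wedge\cdots\wedge dx_m)$ is exact, and hence so is $\mu(\oS)$. Both have degree $g_0$ for $\wt\Gamma$. Lemma \ref{volume} provides an automorphism $\nu$ preserving $\wt\Gamma$ such that $\nu\mu\in\Aut_\omega(\ca)$. So the invariants separate the orbits.

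It remains to see that the invariants of any admissible grading occur in Definition \ref{standard_S}. Take $u_1,\ld,u_m$ as before, of degrees $b_1,\ld,b_s,g_1,\ld,g_t$. Then $\oS=f\,du$ for a homogeneous unit $f$, so $g_0\in g_1\cdots g_tP$. If $t>0$, we can change $g_t$ within its coset to get $g_0=b_1\cdots b_sg_1\cdots g_t$. If $t=0$, we need only check that $g_0\ne e$. In this case the forms of degree $e$ are linear combinations of products of the closed forms $u_i^{-1}du_i$. Hence no nonzero exact form has degree $e$, whereas $\oS$ is exact.
\end{proof}

Finally, recall that a grading is {\em fine} if it has no proper refinement, and that two gradings are {\em equivalent} if an automorphism matches their nonzero components, regardless of degrees. Let $G_s=\ZZ_p^s\times\ZZ^{m-s}$, and let $\Gamma(s)$ be the $G_s$-grading on $L$ obtained by taking the standard generators of $G_s$ for $b_1,\ld,b_s,g_1,\ld,g_t$.

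\begin{corollary}[\cite{BK}]\label{fine}
Let $L$ be one of the Lie algebras in Theorems \ref{class_W} and \ref{class_S}. Then $\Gamma(0),\ld,\Gamma(m)$ represent the equivalence classes of fine gradings on $L$, each exactly once, and $\Gamma(s)$ has universal group $G_s$.
\end{corollary}

\begin{proof}
By the two theorems, any grading is isomorphic to a coarsening of some $\Gamma(s)$. The group scheme $G_s^D$ embeds in $\AAut_\omega(\ca)\cong\AAut(L)$ as the group of all automorphisms that rescale $1+x_1,\ld,1+x_s,x_{s+1},\ld,x_m$. Its weight spaces in $\ca$ are one-dimensional, so it is its own centralizer. If a $G$-grading on $L$ refines $\Gamma(s)$, properly or not, then $G^D$ commutes with $G_s^D$ and hence maps into it. In other words, that grading comes from $\Gamma(s)$ through a unique homomorphism $G_s\to G$. Thus $\Gamma(s)$ is fine, with universal group $G_s$. These groups are pairwise nonisomorphic.
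\end{proof}

\end{document}
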